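\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{subsection}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{note}[lemma]{Note}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\agm}{\mathfrak{a}}
\newcommand{\rgm}{\mathfrak{r}}
\newcommand{\Rt}{\widetilde{R}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Mat}{Mat}
\begin{document}
\title{Finite-dimensional algebras as direct factors\\ of Zhu's algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
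\maketitle

\begin{abstract}
\noindent
Every finite-dimensional complex associative algebra is shown to be a direct factor of Zhu's algebra of a $C_2$-cofinite vertex operator algebra of CFT type. Its module category is then a Serre quotient of the module category of that vertex operator algebra. Every such algebra is also a quotient of Zhu's algebra of a simple self-dual $C_2$-cofinite vertex operator algebra. Both results come from a presentation of an arbitrary finite-dimensional algebra as an algebra of covariants of a finite group.
\end{abstract}

\section*{Introduction}

A vertex operator algebra $V$ satisfies Zhu's finiteness condition, or is $C_2$-cofinite, if $V/C_2(V)$ has finite dimension \cite{Zhu}. Matsuo, Nagatomo and Tsuchiya \cite{MNT} explained what this condition does for representation theory. It makes the current algebra of $V$ quasi-finite, and $V$-modules are then the same thing as modules over a finite-dimensional algebra $\UU_n$. Zhu's algebra $A(V)$, which governs the lowest weight vectors, is finite-dimensional as well.

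One can ask for a converse in two ways. The first is to ask whether finite-dimensionality of these algebras forces Zhu's condition. Dong, Gao, Ren and Zhu \cite{DGRZ} have recently proved this for simple, finitely strongly generated $V$ of CFT type. Dong, Ren, Xu and Zhu \cite{DRXZ} have proved it for simple unitary $V$.

The second is to ask which finite-dimensional algebras occur. Here we know only of examples and of necessary conditions. If $V$ is rational, then $A(V)$ is semisimple \cite{DLM}. For the triplet algebras, $A(V)$ is a product of matrix algebras and copies of $\CC[\varepsilon]/(\varepsilon^2)$ (\cite{Abe}, \cite{AM}). If $V$ is simple, self-dual, $C_2$-cofinite and of CFT type, its modules form a rigid finite tensor category by a theorem of McRae \cite{Mc2}, so that $\UU_n$ is self-injective for large $n$. Such facts suggest that the algebras coming from vertex operator algebras might be very special.

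\vskip2ex

We answer the second question for the direct factors of Zhu's algebra: they are subject to no restriction at all. Let $B$ be any nonzero finite-dimensional associative $\CC$-algebra with unity. We prove the following.

\begin{enumerate}[(1)]
\item There is a $C_2$-cofinite vertex operator algebra $V$ of CFT type such that $A(V)\cong B\times B'$ for some algebra $B'$ (Theorem \ref{main}).
\item This $V$ has a projective module with endomorphism algebra $B^{\rm op}$. Hence $B$ is a corner of a matrix algebra over $\UU_n$, and $B$-modules form a Serre quotient of the category of $V$-modules (Corollary \ref{serre}).
\item There is a simple, self-dual, $C_2$-cofinite vertex operator algebra of CFT type whose Zhu algebra maps onto $B$ (Theorem \ref{simple}).
\end{enumerate}

The algebra $V$ in (1) is an extension of a strongly rational vertex operator algebra by a nilpotent ideal. It has the form $(W\otimes R)^\Gamma$, where $W$ is an affine vertex operator algebra of level one, $R$ is a commutative Artinian algebra and $\Gamma$ is a finite group. The difficulty is that $B$ is neither commutative nor graded, while $\Gamma$ has to be finite and the weight zero space $R^\Gamma$ has to be one-dimensional. We meet these demands by encoding words in the generators of $B$ as self-avoiding paths in a finite set. The resulting groups involve large symmetric groups, so we rely on Riesen's recent theorem on orbifolds by arbitrary finite groups \cite{Ri}.

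These results fall short of a full converse to \cite{MNT}. We do not settle the first question above without finite strong generation, and it remains the principal open problem. Nor do we know whether every connected algebra occurs as a whole block of the category of $V$-modules, or which algebras are direct factors of $A(V)$ when $V$ is simple.

\vskip2ex

Part I is purely algebraic. Section 1 introduces algebras of covariants and realizes truncated path algebras in this form. Section 2 imposes arbitrary relations (Theorem \ref{cov}). Part II carries the result over to vertex operator algebras. We construct $V$ in Section 3, split off a direct summand of its module category in Section 4, and prove (1)--(3) in Section 5.

\part{Algebras of covariants}

\section{Covariants and path algebras}

In this section we realize a truncated path algebra as an algebra of covariants.

\subsection{Covariant data}

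The ground field is $\CC$. Algebras are associative and have a unity.

\begin{definition}
A \emph{covariant datum} $(G,H,R)$ consists of a vector space $H$ with $2\le\dim H<\infty$, a finite subgroup $G$ of $GL(H)$, and a finite-dimensional commutative algebra $R$ on which $G$ acts by automorphisms. We require:
\begin{enumerate}[(a)]
\item $R=\CC1\oplus R_+$, where $R_+$ is a nilpotent ideal;
\item $R^G=\CC1$;
\item the scalar matrices in $G$ act trivially on $R$.
\end{enumerate}
Its \emph{algebra of covariants} is
\[
\Cov(G,H,R)=(\End H\otimes R)^G,
\]
where $G$ acts on $\End H$ by conjugation.
\end{definition}

\subsection{Tracks}\label{tracks}

Let $Q$ be a finite quiver with vertices $1,\dots,s$. Loops and multiple arrows are allowed. The product $uv$ of two paths means $v$ followed by $u$, and $e_i$ is the trivial path at $i$. Fix $\ell\ge2$. Let $\Lambda$ be the quotient of the path algebra by the paths of length at least $\ell$, and let $\rgm\subset\Lambda$ be the ideal generated by the arrows.

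Choose disjoint sets $\Xi_1,\dots,\Xi_s$ with $\ell$ elements each, and call the elements of $\Xi=\bigsqcup_i\Xi_i$ \emph{points}. An \emph{edge} from $p$ to $q$ is a triple $(q,a,p)$, where $a:i\to j$ is an arrow, $p\in\Xi_i$, $q\in\Xi_j$ and $p\ne q$.

\begin{definition}
Let $w=a_k\cdots a_1$ be a path with $1\le k<\ell$. A \emph{track over $w$} is a set of edges of the form
\[
\{(p_r,a_r,p_{r-1})\mid 1\le r\le k\}
\]
with $p_0,\dots,p_k$ distinct. It \emph{starts} at $p_0$ and \emph{ends} at $p_k$. A set of edges is \emph{admissible} if it has fewer than $\ell$ elements and is a union of tracks no two of which have a point in common. The empty set is admissible.
\end{definition}

Let $\nu(w)$ be the number of tracks over $w$. It is positive because $k+1\le\ell$. The group $\Sigma=\prod_i\mathrm{Sym}(\Xi_i)$ permutes these tracks transitively.

Take a variable $x_t$ for each edge $t$, and put $x_F=\prod_{t\in F}x_t$. Let $\Rt$ be the quotient of the polynomial ring in the $x_t$ by all $x_t^2$ and by all $x_F$ with $F$ not admissible. Subsets of admissible sets are admissible, so the $x_F$ with $F$ admissible form a basis of $\Rt$. Those with $F\ne\varnothing$ span a nilpotent ideal $\Rt_+$.

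Let $H_0=\CC^\Xi$, and let $E_{qp}\in\End H_0$ be the matrix unit sending the basis vector at $p$ to the one at $q$. Let $D$ be the group of diagonal matrices $\delta=(\delta_p)_{p\in\Xi}$ with $\delta_p^3=1$, and put
\[
G=D\rtimes\Sigma\subset GL(H_0).
\]
This group acts on $\Rt$ by
\begin{equation}\label{action}
\delta\cdot x_{(q,a,p)}=\delta_p\delta_q^{-1}x_{(q,a,p)},\qquad
\sigma\cdot x_{(q,a,p)}=x_{(\sigma q,a,\sigma p)} .
\end{equation}
The scalar matrices in $G$ act trivially.

\subsection{The covariants of $\Rt$}

Define a linear map $\Phi:\Lambda\to\End H_0\otimes\Rt$ by
\[
\Phi(e_i)=\sum_{p\in\Xi_i}E_{pp}\otimes1,\qquad
\Phi(w)=\sum_{F}E_{\mathrm{end}(F),\,\mathrm{start}(F)}\otimes x_F ,
\]
where $w$ has positive length and $F$ runs over the tracks over $w$.

\begin{proposition}\label{free}
We have $\Rt^G=\CC1$, and $\Phi$ is an isomorphism of algebras from $\Lambda$ onto $(\End H_0\otimes\Rt)^G$.
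\end{proposition}

\begin{proof}
Let $F$ be admissible. By (\ref{action}), $\delta$ acts on $x_F$ by $\prod_p\delta_p^{m_p}$. Here $m_p=1$ if a component of $F$ starts at $p$, $m_p=-1$ if one ends at $p$, and $m_p=0$ otherwise. These three values are distinct modulo $3$. Hence $x_F$ is $D$-invariant only for $F=\varnothing$, which proves the first assertion.

Since $\delta$ acts on $E_{qp}$ by $\delta_q\delta_p^{-1}$, the element $E_{qp}\otimes x_F$ is $D$-invariant in exactly two cases: either $p=q$ and $F=\varnothing$, or $F$ is a single track from $p$ to $q$. These elements form a basis of the $D$-invariants, and $\Sigma$ permutes them. The orbit sums are the $\Phi(w)$, where $w$ runs over the paths of length less than $\ell$. Thus $\Phi$ is a linear bijection onto the $G$-invariants.

It remains to check $\Phi(u)\Phi(v)=\Phi(uv)$. This is clear if one of the paths is trivial or if they are not composable. Otherwise the product is the sum of the terms $E_{rp}\otimes x_Fx_{F'}$, where $F'$ is a track over $v$ from $p$ to some point $q$, and $F$ is a track over $u$ from $q$ to $r$. The two tracks together form a walk. The product $x_Fx_{F'}$ is nonzero exactly when this walk has length less than $\ell$ and repeats no point, that is, when it is a track over $uv$. Each track over $uv$ arises once.
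\end{proof}

\section{Relations}

We now pass from $\Lambda$ to an arbitrary finite-dimensional algebra.

\subsection{The ideal of matrix entries}

Let $\agm\subset\rgm$ be a two-sided ideal of $\Lambda$. It need not be homogeneous. For $b\in\Lambda$ write $\Phi(b)=\sum_{p,q}E_{qp}\otimes\Phi(b)_{qp}$. Let $J\subset\Rt_+$ be the ideal generated by all entries $\Phi(r)_{qp}$ with $r\in\agm$. As $\Phi(r)$ is invariant, the span of its entries is $G$-stable. Hence $J$ is $G$-stable.

We must show that $J$ imposes on $\Lambda$ no relations other than those in $\agm$. For this purpose define a linear map $\rho:\Rt\to\Lambda$ by
\[
\rho(x_F)=
\begin{cases}
w/\nu(w)&\text{if $F$ is a track over $w$,}\\
0&\text{if $F$ is not a track.}
\end{cases}
\]
Then
\begin{equation}\label{recover}
\sum_{p,q}\rho\bigl(\Phi(b)_{qp}\bigr)=b\qquad(b\in\rgm).
\end{equation}

\begin{lemma}\label{average}
We have $\rho(J)\subset\agm$.
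\end{lemma}

\begin{proof}
The ideal $J$ is spanned by the elements $y=x_S\,\Phi(r)_{qp}$, where $S$ is admissible, $r\in e_j\agm e_i$, $p\in\Xi_i$, $q\in\Xi_j$ and $p\ne q$. Write $r=\sum_wc_ww$. Every $w$ here has positive length, and
\[
y=\sum_wc_w\sum_Fx_Sx_F ,
\]
where $F$ runs over the tracks over $w$ from $p$ to $q$.

For this proof, regard a point of $\Xi_k$ as a track over $e_k$ without edges. Suppose that $\rho(x_Sx_F)\ne0$ for some term. Then $S\sqcup F$ is a track, and $F$ is a consecutive segment of it. So $S=S_1\sqcup S_2$, where $S_1$ is a track ending at $p$, $S_2$ is a track starting at $q$, and the two have no common point. The pair $(S_1,S_2)$ is determined by $S$, $p$ and $q$. If no such pair exists, then $\rho(y)=0$.

Assume that it exists, and let $S_1$ and $S_2$ lie over $v$ and $u$ respectively. Let $\nu'$ be the number of pairs consisting of a track over $v$ and a track over $u$ with no common point. The group $\Sigma$ acts transitively on these pairs, and $\nu'$ does not depend on $w$.

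If $uwv$ has length less than $\ell$, deleting the middle segment is a $\Sigma$-equivariant map from the tracks over $uwv$ to these pairs. Each fibre therefore has $\nu(uwv)/\nu'$ elements. The fibre over $(S_1,S_2)$ corresponds to those $F$ for which $S\sqcup F$ is a track. Hence
\[
\rho\Bigl(\sum_Fx_Sx_F\Bigr)=\frac{\nu(uwv)}{\nu'}\cdot\frac{uwv}{\nu(uwv)}=\frac{uwv}{\nu'} .
\]
If $uwv$ has length at least $\ell$, the first and last expressions both vanish. Summing over $w$ gives $\rho(y)=urv/\nu'\in\agm$.
\end{proof}

\begin{proposition}\label{basic}
Put $R=\Rt/J$. Then $R^G=\CC1$, and $\Phi$ induces an isomorphism $\Lambda/\agm\cong(\End H_0\otimes R)^G$.
\end{proposition}

\begin{proof}
Taking $G$-invariants is exact. By Proposition \ref{free}, we get $R^G=\CC1$ and a surjection $\Lambda\to(\End H_0\otimes R)^G$. Its kernel consists of those $b$ for which all entries of $\Phi(b)$ lie in $J$, so it contains $\agm$. Conversely, let $b$ be in the kernel. Since $J\subset\Rt_+$, we have $b\in\rgm$. Then (\ref{recover}) and Lemma \ref{average} give $b\in\agm$.
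\end{proof}

\subsection{Arbitrary algebras}

The main result of Part I is the following.

\begin{theorem}\label{cov}
Every nonzero finite-dimensional algebra $B$ is isomorphic to $\Cov(G,H,R)$ for some covariant datum. The datum can be chosen so that $R$ is generated by a finite $G$-stable set of elements of square zero.
\end{theorem}

\begin{proof}
By Gabriel's presentation of basic algebras (see \cite{ARS}), there are $Q$, $\ell$ and $\agm$ as above, and positive integers $n_1,\dots,n_s$, such that
\[
B\cong\bigoplus_{i,j}e_j(\Lambda/\agm)e_i\otimes\Hom(\CC^{n_i},\CC^{n_j}).
\]
Take $G$ and $R$ as in Proposition \ref{basic}. Put $H=\bigoplus_i\CC^{\Xi_i}\otimes\CC^{n_i}$, with $G$ acting on the first factors. This action is faithful, and the elements of $G$ acting by scalars are the same as on $H_0$. So $(G,H,R)$ is a covariant datum.

Since $\Phi(e_i)$ is the projection onto $\CC^{\Xi_i}$, Proposition \ref{basic} identifies $e_j(\Lambda/\agm)e_i$ with $(\Hom(\CC^{\Xi_i},\CC^{\Xi_j})\otimes R)^G$, compatibly with products. Hence $\Cov(G,H,R)\cong B$. The images of the elements $\zeta x_t$ with $\zeta^3=1$ form the required generating set.
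\end{proof}

\begin{note}
The model for Theorem \ref{cov} is Procesi's theorem \cite{Pr} that an algebra with trace satisfying the $n$-th Cayley--Hamilton identity is the algebra of $GL_n$-invariants in the matrices over a commutative ring. The use of generic matrices, and of the ideal generated by the entries of the relations, is taken from there. We introduce tracks in order to replace $GL_n$ by a finite group.
\end{note}

\part{Covariants and Zhu's algebra}

\section{The vertex operator algebra of a covariant datum}

In this section we recall the results that we need and give the construction.

\subsection{Zhu's algebra}

A vertex operator algebra $V$ is of \emph{CFT type} if $V=\bigoplus_{k\ge0}V_k$ and $V_0=\CC\mathbf1$. It is \emph{strongly rational} if, in addition, it is simple, self-dual, rational and $C_2$-cofinite.

For a weak module $M$, let $\Omega(M)$ be the space of vectors killed by all modes that lower the weight. Zhu's algebra $A(V)$ acts on $\Omega(M)$ through the zero modes $o(v)$. The class $[\omega]$ of the conformal vector is central and acts as $L_0$. We use two further facts.

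\begin{enumerate}[(Z1)]
\item For each $A(V)$-module $X$ there is an $\NN$-graded $V$-module $P(X)$, generated by its degree zero part $X$, such that $\Hom_V(P(X),M)=\Hom_{A(V)}(X,\Omega(M))$ for all weak modules $M$ (\cite[Theorem 6.2]{DLM}).
\item Let $V$ be $C_2$-cofinite. Let $\Mod V$ be the category of modules that are sums of finite-dimensional generalized $L_0$-eigenspaces, with eigenvalues in finitely many sets $\lambda+\NN$. It contains every finitely generated $\NN$-graded module. For large $n$ it is equivalent to the category of finite-dimensional modules over the finite-dimensional algebra $\UU_n$ (\cite[Sections 3.3, 5.1 and 9.2]{MNT}).
\end{enumerate}

\subsection{Finite orbifolds}

Let $W$ be a strongly rational vertex operator algebra, $\Gamma$ a finite group of automorphisms of $W$, and $U=W^\Gamma$.

\begin{enumerate}[(O1)]
\item The algebra $U$ is strongly rational (\cite[Theorem 1.4]{Ri}). More generally, the fixed points of a finite group in a simple $C_2$-cofinite vertex operator algebra of CFT type are $C_2$-cofinite (\cite[Corollary 7.1]{Ri}).
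\end{enumerate}

Thus $\Ccal=\Mod U$ is a semisimple braided tensor category \cite{Hu}. We write $\boxtimes$ for its tensor product.

\begin{enumerate}[(O1)]\setcounter{enumi}{1}
\item A vertex operator algebra that contains $U$, has the same conformal vector and lies in $\Ccal$ is a commutative algebra object of $\Ccal$. Its modules lying in $\Ccal$ are the local module objects. The structure morphisms are those induced by the vertex operators (\cite{HKL}, \cite{CKM}).
\end{enumerate}

Let $\Ccal_W$ be the category of all $W$-module objects in $\Ccal$, local or not. An object of $\Ccal_W$ is \emph{equivariant} if it carries a $U$-linear action of $\Gamma$ compatible with the action of $\Gamma$ on $W$.

\begin{enumerate}[(O1)]\setcounter{enumi}{2}
\item Every object of $\Ccal_W$ is a direct sum of $\gamma$-twisted $W$-modules, $\gamma\in\Gamma$, and there are no nonzero morphisms between modules with different twists. The functor $M\mapsto W\boxtimes M$ is an equivalence from $\Ccal$ to the category of equivariant objects of $\Ccal_W$ (\cite{Ki}, \cite{Mc1}).
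\end{enumerate}

In (O3) the group acts on $W\boxtimes M$ through the first factor, so $(W\boxtimes M)^\Gamma=M$. The functor of invariants is right adjoint to this equivalence. Therefore its counit, the action map
\begin{equation}\label{counit}
W\boxtimes X^\Gamma\longrightarrow X,
\end{equation}
is an isomorphism for every equivariant $X$.

\subsection{The construction}\label{construction}

Fix a covariant datum $(G,H,R)$ and put $d=\dim H$. Let $\Gamma$ be the image of $G$ in $PGL(H)$. By condition (c), it acts on $R$.

Let $W$ be the simple affine vertex operator algebra of $\mathfrak{sl}(H)$ at level one. It is strongly rational, and $PGL(H)$ acts faithfully on it. Let $N$ be the irreducible $W$-module with lowest weight space $H$ (see \cite{FZ}). Its lowest weight is $h=(d-1)/2d$.

The action of $\mathfrak{sl}(H)$ on $N$ integrates to $SL(H)$. We extend it to $GL(H)$ by letting a scalar $z$ act as $z$. This action is compatible with that on $W$, so twisting $N$ by an element of $\Gamma$ does not change its isomorphism class. The map
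\begin{equation}\label{top}
A(W)\longrightarrow\End H,\qquad[w]\mapsto o(w)|_H ,
\end{equation}
is a $\Gamma$-equivariant surjection of algebras.

The space $W\otimes R$ is a vertex operator algebra with $Y(w\otimes r,z)=Y(w,z)\otimes r$ and conformal vector $\omega\otimes1$. Define
\[
V=(W\otimes R)^\Gamma,\qquad U=W^\Gamma .
\]

\begin{proposition}\label{voa}
The vertex operator algebra $V$ is $C_2$-cofinite and of CFT type. It is the direct sum of the strongly rational subalgebra $U$ and a nilpotent ideal.
\end{proposition}

\begin{proof}
We have $V_0=R^G=\CC1$, and the ideal is $(W\otimes R_+)^\Gamma$. By (O1), $V$ is a direct sum of irreducible $U$-modules. The sum is finite, since $U$ has finitely many irreducible modules and $V$ has finite-dimensional weight spaces. Each summand $M$ is $C_2$-cofinite over $U$ by \cite{ABD}; that is, the vectors $u_{(-2)}m$ with $u\in U$ and $m\in M$ span a subspace of finite codimension. Hence $V/C_2(V)$ is finite-dimensional.
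\end{proof}

\begin{lemma}\label{pi}
The formula $\pi\bigl[\sum_kw_k\otimes r_k\bigr]=\sum_ko(w_k)|_H\otimes r_k$ defines a surjective homomorphism of algebras
\[
\pi:A(V)\longrightarrow\Cov(G,H,R).
\]
\end{lemma}

\begin{proof}
The algebra $\End H\otimes R$ acts faithfully on $H\otimes R$, the lowest weight space of the $(W\otimes R)$-module $N\otimes R$. The formula describes the action of the zero modes of $V$ on this space, so it defines a homomorphism on $A(V)$. By (\ref{top}), the same formula defines an equivariant surjection $W\otimes R\to\End H\otimes R$. It remains surjective on invariants.
\end{proof}

\section{A direct summand of the module category}

To show that $\pi$ is the projection onto a direct factor, we need control of all $V$-modules built from the same irreducible $U$-modules as $N$. We keep the notation of Subsection \ref{construction}.

\subsection{Induced modules}

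Every $M\in\Mod V$ lies in $\Ccal=\Mod U$. By (O2), it is a module object over the algebra object $V$.

\begin{lemma}\label{induce}
Let $M\in\Mod V$ and $X=W\boxtimes M$. There is a homomorphism of algebras $R\to\End_{\Ccal_W}(X)$, $r\mapsto r_X$, natural in $M$, with the following properties.
\begin{enumerate}[\rm(i)]
\item $\gamma\,r_X\,\gamma^{-1}=(\gamma r)_X$ for $\gamma\in\Gamma$.
\item The actions of $W$ and $R$ make $X$ a module object over $W\otimes R$. The resulting action of $V$ on $X^\Gamma=M$ is the given one.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $W\otimes R$ is a commutative algebra in $\Ccal$ containing $W$ and $V$ as subalgebras. Hence multiplication $W\boxtimes V\to W\otimes R$ is a morphism of algebras. It is $\Gamma$-equivariant when $\Gamma$ acts through the first factor on the left and diagonally on the right. It is an isomorphism by (\ref{counit}).

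Now $W\boxtimes M$ is a $\Gamma$-equivariant module over $W\boxtimes V$, naturally in $M$. The subalgebra $W\boxtimes U$ acts by the induced action, and $U\boxtimes V$ acts on $U\boxtimes M$ by the given action. We transport this structure to $W\otimes R$.

For $r\in R$, the morphism $U\to W\otimes R$, $u\mapsto u\otimes r$, has the unit object as its source. Composed with the action, it gives an endomorphism $r_X$ of $X$. The associativity of the action shows that $r\mapsto r_X$ is a homomorphism. It also shows that the summand $W\otimes r$ acts by the action of $W$ composed with $r_X$, in either order. This proves that $r_X$ is a morphism in $\Ccal_W$, and it proves (ii). Property (i) is the equivariance of the action.
\end{proof}

\subsection{The decomposition}

Let $\mathcal K$ be the category of finite-dimensional $R$-modules with a compatible action of $G$, on which each scalar matrix $z\in G$ acts as $z^{-1}$. For $K\in\mathcal K$, the group $\Gamma$ acts on the $(W\otimes R)$-module $N\otimes K$. Hence
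\[
N(K)=(N\otimes K)^\Gamma
\]
belongs to $\Mod V$. Its weights lie in $h+\NN$, and its subspace of weight $h$ is $(H\otimes K)^\Gamma$. From the formula for $\pi$ we see that
\begin{equation}\label{kills}
\Ker\pi\ \text{ annihilates }\ N(K)_h .
\end{equation}

\begin{proposition}\label{split}
Each $M\in\Mod V$ has a decomposition $M=M'\oplus M''$ into $V$-submodules with the following properties.
\begin{enumerate}[\rm(i)]
\item Every homomorphism of $V$-modules respects the decomposition.
\item $M'\cong N(K)$ for some $K\in\mathcal K$.
\item $N(K)''=0$ for all $K\in\mathcal K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X=W\boxtimes M$. By (O3), $X$ is a sum of twisted modules, and its untwisted part is completely reducible because $W$ is rational. Let $X'$ be the $N$-isotypic component of the untwisted part. Let $X''$ be the sum of the other isotypic components and of the parts with nontrivial twist.

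Every morphism in $\Ccal_W$ respects the decomposition $X=X'\oplus X''$. In particular, both summands are stable under the $r_X$. They are also stable under $\Gamma$, which conjugates the twists and fixes the isomorphism class of $N$. Put $M'=(X')^\Gamma$ and $M''=(X'')^\Gamma$. These are $V$-submodules by Lemma \ref{induce}(ii). Property (i) follows from the naturality of $X$.

Let $K=\Hom_{\Ccal_W}(N,X)$. Let $r\in R$ act on it by $f\mapsto r_Xf$. Let $g\in G$, with image $\bar g\in\Gamma$, act by $f\mapsto\bar gfg^{-1}$. A scalar $z$ then acts as $z^{-1}$, and the two actions are compatible by Lemma \ref{induce}(i). So $K\in\mathcal K$. Evaluation $N\otimes K\to X'$ is an isomorphism that commutes with $W$, $R$ and $\Gamma$. Taking invariants gives (ii).

Finally, (\ref{counit}) gives $W\boxtimes N(K)\cong N\otimes K$ in $\Ccal_W$. This object is $N$-isotypic, which proves (iii).
\end{proof}

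\begin{note}
Passing between an orbifold and its parent by induction is the method of Kirillov \cite{Ki} and McRae \cite{Mc1}. Lemma \ref{induce} carries the nilpotent algebra $R$ along in that method.
\end{note}

\section{Realization theorems}

We now combine the results of the two parts.

\subsection{Direct factors}

\begin{proposition}\label{factor}
For every covariant datum, $A(V)$ has a central idempotent $e$ such that $\pi(1-e)=0$ and $\pi$ maps $A(V)e$ isomorphically onto $\Cov(G,H,R)$.
\end{proposition}

\begin{proof}
Write $B=\Cov(G,H,R)$. The algebra $A(V)$ is finite-dimensional by Proposition \ref{voa}. Its central element $[\omega]$ comes from the centre of the semisimple algebra $A(U)$. So $A(V)$ is the product of the eigenspaces of $[\omega]$. Let $Z$ be the eigenspace for $h$. Since $\pi[\omega]=h$, the map $\pi$ vanishes on the other eigenspaces and sends $Z$ onto $B$.

Regard $Z$ as a left $A(V)$-module and put $M=P(Z)$. This module belongs to $\Mod V$ by (Z2), and $M_h=Z$. Proposition \ref{split} gives a decomposition into left ideals
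\[
Z=Z'\oplus Z'',\qquad Z'=M'_h,\quad Z''=M''_h .
\]
By (Z1), right multiplications on $Z$ extend to endomorphisms of $M$. By Proposition \ref{split}(i), they preserve $Z'$ and $Z''$. So both are two-sided ideals, and $Z'=A(V)e$ for a central idempotent $e$.

Consider $K_0=H^*\otimes R\in\mathcal K$. We have $N(K_0)_h=(H\otimes H^*\otimes R)^\Gamma=B$, and $A(V)$ acts on this space by left multiplication through $\pi$. By (Z1), the map $\pi:Z\to B$ extends to a homomorphism $M\to N(K_0)$. It vanishes on $M''$ by Proposition \ref{split}(i) and (iii). Hence $\pi(Z'')=0$. It follows that $\pi(1-e)=0$ and $\pi(Z')=B$.

By Proposition \ref{split}(ii) and (\ref{kills}), the ideal $\Ker\pi$ annihilates $M'_h=Z'$. If $y\in Z'\cap\Ker\pi$, then $y=ye=0$. Thus $\pi$ is injective on $Z'$.
\end{proof}

Theorem \ref{cov} and Propositions \ref{voa} and \ref{factor} now give the main result of the paper.

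\begin{theorem}\label{main}
Let $B$ be a nonzero finite-dimensional algebra over $\CC$. There is a $C_2$-cofinite vertex operator algebra $V$ of CFT type such that
\[
A(V)\cong B\times B'
\]
for some algebra $B'$. Moreover, $V$ can be taken to be the direct sum of a strongly rational subalgebra and a nilpotent ideal.
\end{theorem}

In particular, a block of Zhu's algebra need not be self-injective, need not admit a grading with semisimple degree zero part, and may have any global dimension.

\subsection{The module category}

\begin{corollary}\label{serre}
Let $B$ and $V$ be as in Theorem \ref{main}, with $V$ given by the construction above. Then $\Mod V$ has a projective object $P$ with $\End_V(P)\cong B^{\rm op}$. Consequently, the category of finite-dimensional $B$-modules is a Serre quotient of $\Mod V$. For large $n$ we have $B\cong f\Mat_k(\UU_n)f$ for some $k$ and some idempotent $f$.
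\end{corollary}

\begin{proof}
Keep the notation of the proof of Proposition \ref{factor} and put $P=P(Z')$. This is the summand of $P(Z)$ generated by $Z'$, so $P=P'$. For any $L\in\Mod V$, Proposition \ref{split}(i) and (Z1) give
\[
\Hom_V(P,L)=\Hom_V(P,L')=e\,\Omega(L').
\]
Since $[\omega]e=he$, the last space lies in $L'_h$. Conversely, $L'_h\subset\Omega(L')$ because $L'$ has no weight below $h$, and $1-e$ annihilates $L'_h$ by (\ref{kills}). Therefore $\Hom_V(P,L)=L'_h$.

This functor is exact, so $P$ is projective. By (Z1), its endomorphism algebra is $\End_{A(V)}(Z')\cong B^{\rm op}$. By (Z2), $P$ corresponds to a direct summand of some $\UU_n^k$. The remaining assertions are the usual properties of the functor represented by a finitely generated projective module.
\end{proof}

\subsection{Simple vertex operator algebras}

The algebra $V$ above is simple only when $B$ is semisimple. If we ask only for a quotient of Zhu's algebra, the nilpotent ideal can be replaced by copies of one logarithmic vertex operator algebra.

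Let $T$ be the triplet algebra of central charge $-2$. It is simple, self-dual, $C_2$-cofinite and of CFT type, and $A(T)$ maps onto $\CC[\varepsilon]/(\varepsilon^2)$ (\cite{Abe}, \cite{AM}).

\begin{theorem}\label{simple}
Every finite-dimensional algebra over $\CC$ is a quotient of Zhu's algebra of a simple, self-dual, $C_2$-cofinite vertex operator algebra of CFT type.
\end{theorem}

\begin{proof}
We may assume that the algebra $B$ is nonzero. By Theorem \ref{cov}, write $B=\Cov(G,H,R)$, where $R$ is generated by a finite $G$-stable set $S$ of elements of square zero. Let $W$ and $\Gamma$ be as in Subsection \ref{construction}. Put
\[
\widetilde V=T^{\otimes S}\otimes W,
\]
where $\Gamma$ permutes the copies of $T$ as it permutes $S$, and acts on $W$ as before.

The algebra $\widetilde V$ is simple, self-dual, $C_2$-cofinite and of CFT type. Its subalgebra $\widetilde V^\Gamma$ is simple by \cite{DM} and $C_2$-cofinite by (O1). It is self-dual because the normalized invariant form of $\widetilde V$ is $\Gamma$-invariant, and so remains nondegenerate on the fixed points.

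Zhu's algebra of a tensor product is the tensor product of the Zhu algebras \cite{DMZ}. Together with (\ref{top}), this gives $\Gamma$-equivariant surjections of algebras
\[
A(\widetilde V)\longrightarrow
\CC[\varepsilon_x\mid x\in S]/(\varepsilon_x^2)\otimes\End H
\longrightarrow R\otimes\End H ,
\]
where the second map sends $\varepsilon_x$ to $x$. Passing to invariants gives a surjection $A(\widetilde V)^\Gamma\to B$. Finally, the natural homomorphism $A(\widetilde V^\Gamma)\to A(\widetilde V)^\Gamma$ is surjective, since an invariant class has an invariant representative.
\end{proof}

\begin{thebibliography}{DGRZ}
\bibitem[Ab]{Abe} T.\ Abe, A $\mathbb Z_2$-orbifold model of the symplectic fermionic vertex operator superalgebra, Math.\ Z.\ 255 (2007).
\bibitem[ABD]{ABD} T.\ Abe, G.\ Buhl and C.\ Dong, Rationality, regularity, and $C_2$-cofiniteness, Trans.\ Amer.\ Math.\ Soc.\ 356 (2004).
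\bibitem[AM]{AM} D.\ Adamovi\'c and A.\ Milas, The structure of Zhu's algebras for certain $\mathcal W$-algebras, Adv.\ Math.\ 227 (2011).
\bibitem[ARS]{ARS} M.\ Auslander, I.\ Reiten and S.\ Smal\o, Representation Theory of Artin Algebras, Cambridge University Press, 1995.
\bibitem[CKM]{CKM} T.\ Creutzig, S.\ Kanade and R.\ McRae, Tensor categories for vertex operator superalgebra extensions, Mem.\ Amer.\ Math.\ Soc.\ 295 (2024).
\bibitem[DGRZ]{DGRZ} C.\ Dong, X.\ Gao, L.\ Ren and Y.\ Zhu, Zhu's algebra and $C_2$-cofiniteness of vertex operator algebras, arXiv:2612.50767.
\bibitem[DLM]{DLM} C.\ Dong, H.\ Li and G.\ Mason, Twisted representations of vertex operator algebras, Math.\ Ann.\ 310 (1998).
\bibitem[DM]{DM} C.\ Dong and G.\ Mason, On quantum Galois theory, Duke Math.\ J.\ 86 (1997).
\bibitem[DMZ]{DMZ} C.\ Dong, G.\ Mason and Y.\ Zhu, Discrete series of the Virasoro algebra and the moonshine module, Proc.\ Sympos.\ Pure Math.\ 56, Part 2 (1994).
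\bibitem[DRXZ]{DRXZ} C.\ Dong, L.\ Ren, F.\ Xu and Y.\ Zhu, The equivalence of rationality and $C_2$-cofiniteness for unitary vertex operator algebras, arXiv:2612.44915.
\bibitem[FZ]{FZ} I.\ Frenkel and Y.\ Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, Duke Math.\ J.\ 66 (1992).
\bibitem[Hu]{Hu} Y.-Z.\ Huang, Rigidity and modularity of vertex tensor categories, Commun.\ Contemp.\ Math.\ 10 (2008).
\bibitem[HKL]{HKL} Y.-Z.\ Huang, A.\ Kirillov Jr.\ and J.\ Lepowsky, Braided tensor categories and extensions of vertex operator algebras, Comm.\ Math.\ Phys.\ 337 (2015).
\bibitem[Ki]{Ki} A.\ Kirillov Jr., Modular categories and orbifold models II, arXiv:math/0110221.
\bibitem[MNT]{MNT} A.\ Matsuo, K.\ Nagatomo and A.\ Tsuchiya, Quasi-finite algebras graded by Hamiltonian and vertex operator algebras, arXiv:math/0505071.
\bibitem[Mc1]{Mc1} R.\ McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, Comm.\ Math.\ Phys.\ 383 (2021).
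\bibitem[Mc2]{Mc2} R.\ McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.
\bibitem[Pr]{Pr} C.\ Procesi, A formal inverse to the Cayley--Hamilton theorem, J.\ Algebra 107 (1987).
\bibitem[Ri]{Ri} A.\ Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.
\bibitem[Zhu]{Zhu} Y.\ Zhu, Modular invariance of characters of vertex operator algebras, J.\ Amer.\ Math.\ Soc.\ 9 (1996).
\end{thebibliography}
\end{document}
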